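\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Trd}{Trd}

\begin{document}

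\title{Fields of definition of the simple factors of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that each geometric simple factor of a $g$-dimensional abelian variety over a number field descends up to isogeny, with all of its endomorphisms, to an extension of degree at most $2g^2$. This is sharp whenever $g$ is a power of 2; the previous general bounds grow faster than $g!$. It follows that if $E$ is a CM elliptic curve and $E^g$ is geometrically isogenous to an abelian variety over $\QQ$, then the class number of the CM field divides $g^2$. When $g$ is odd and either squarefree or a prime power, we determine exactly which CM fields occur, answering a question of Fit\'e--Guitart in these dimensions. The proof applies a trace argument to the Sylow subgroups of a projective representation.
\end{abstract}

\section{Introduction}

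Let $A$ be an abelian variety of dimension $g$ over a number field $K$, and let $B$ be a simple factor of $A_{\overline{K}}$. We say that $B$ \emph{descends} to a finite extension $L$ of $K$ if it is isogenous to $B'_{\overline{K}}$ for some abelian variety $B'$ over $L$. It \emph{descends completely} if $B'$ can be chosen with $\End(B') = \End(B'_{\overline{K}})$. This paper determines how large $[L:K]$ has to be, in terms of $g$ alone.

One can always take $L$ to be the field of definition of the endomorphisms of $A$. The degree of that field was bounded by Silverberg \cite{silverberg}, and optimally by Guralnick--Kedlaya \cite{gk} (for divisibility) and R\'emond \cite{remond} (for size); for $g \geq 7$ its largest value is $2 \cdot 6^{g-1} g!$. Philip \cite{philip} showed that one can do no better for the field of definition of an abelian \emph{subvariety} of $A_{\overline{K}}$. For factors up to isogeny, the closest earlier result is the following \cite[Theorems~1.3 and~1.4]{fg1}. It is a CM counterpart of the work of Ribet \cite{ribet2} and Elkies \cite{elkies} on elliptic $K$-curves.

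\begin{theorem}[Fit\'e--Guitart] \label{T:fg}
Suppose that $A_{\overline{K}}$ is isogenous to $E^g$, where $E$ is an elliptic curve with CM by a field $M \subseteq K$. Then $E$ descends to an abelian extension of $K$ of exponent dividing $g$. If $A$ is defined over $\QQ$ and $g$ is prime, then the class number of $M$ divides $g$ when $g$ is odd and divides $4$ when $g = 2$.
\end{theorem}

The first assertion comes from taking a determinant, which gives no control over the number of cyclic factors of the Galois group. The second is obtained by combining the first with bounds for the endomorphism field. Our main result shows that the true degree is only quadratic in $g$, for every type of simple factor.

\begin{theorem} \label{T:main}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$. Then every simple factor of $A_{\overline{K}}$ descends completely to an extension of $K$ of degree at most $2g^2$. If $g \geq 2$ is a power of $2$, then for some $K$ and $A$ there is a simple factor which does not descend to any extension of smaller degree.
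\end{theorem}

For example, when $g = 8$ the optimal bound is 128, while the endomorphism field can have degree above $2 \times 10^{10}$. By taking products, we see that for every $g \geq 2$ the bound is optimal to within a factor of 4. We actually prove a divisibility statement (Theorem~\ref{T:descent}).

The main application concerns a case of Coleman's finiteness conjecture for endomorphism algebras. Let $M$ be an imaginary quadratic field with class group $\Cl(M)$ and class number $h$. Say that $M$ \emph{occurs in dimension $g$} if some abelian variety over $\QQ$ is geometrically isogenous to $E^g$, where $E$ has CM by $M$. Fit\'e and Guitart ask which fields occur \cite[Question~1.2(A)]{fg1}. Every field with $h \mid g$ does, as one sees from a power of $\Res^{\QQ(j(E))}_{\QQ} E$. Thus Theorem~\ref{T:fg} answers the question when $g$ is an odd prime; the case $g=2$ is settled in \cite{fg2}. For $h$ odd, let $\Sigma(M)$ be the additive semigroup generated by the integers
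\begin{equation} \label{eq:generators}
d(J) := \varphi(\exp J) \, \frac{h}{\#J},
\end{equation}
where $J$ runs over the abelian groups such that $J \times J$ embeds into $\Cl(M)$, and $\exp J$ is the exponent of $J$.

\begin{theorem} \label{T:CM}
Let $M$ be an imaginary quadratic field of class number $h$.
\begin{enumerate}
\item[(a)] If $M$ occurs in dimension $g$, then $h$ divides $g^2$.
\item[(b)] If $g$ is a power of an odd prime, then $M$ occurs in dimension $g$ if and only if $h \mid g$.
\item[(c)] If $g$ is odd and squarefree, then $M$ occurs in dimension $g$ if and only if $\exp \Cl(M)$ divides $g$ and $g \in \Sigma(M)$.
\end{enumerate}
\end{theorem}

For instance, $M$ occurs in dimension 15 if and only if $h \mid 15$ or $\Cl(M) \cong (\ZZ/3\ZZ)^2$. The field $\QQ(\sqrt{-4027})$ is of the second kind, so $h$ need not divide $g$ even for odd $g$.

Following Ribet \cite{ribet1, ribet2}, we express the obstruction to descent as a central extension of a Galois group by $F^\times$, where $F$ is the center of $\End(B) \otimes \QQ$. As in \cite[\S 2]{fg2}, the variety $A$ provides a representation of this extension. The eigenvalues in this representation are radicals over $F$, and the main task is to bound the group they generate modulo $F^\times$ and roots of unity. We do this one Sylow subgroup at a time, as in the Minkowski--Schur bounds for finite linear groups (see \cite{serre}). The key point is that a nonzero trace forces an eigenvalue into a cyclotomic extension of $F$, which contains almost no radicals. The result may be viewed as a noncommutative relative of Kneser's theorem on the linear independence of radicals \cite{kneser}.

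For sharpness, we twist a power of a CM elliptic curve, a technique used for endomorphism fields in \cite[\S 6]{gk}. Here the twisting is done by generators of a tensor product of quaternion algebras.

We do not determine the exact maximum in Theorem~\ref{T:main} when $g$ is not a power of 2. Nor do we answer the question of Fit\'e--Guitart in every dimension: outside of cases (b) and (c), our necessary conditions and our sufficient conditions need not match.

\section{Central extensions}

Until the end of \S\ref{sec:splitting}, $F$ is a number field. We write $\mu(F)$ for its group of roots of unity and $\mu_\infty$ for that of $\overline{F}$.

\begin{defn}
An \emph{$F$-extension} is a group $\Gamma$ containing $F^\times$ as a central subgroup of finite index. A \emph{representation of $\Gamma$ of degree $N$} is a homomorphism $\rho: \Gamma \to \calA^\times$ which is the identity on $F^\times$, where $\calA$ is a central simple $F$-algebra of dimension $N^2$. The $F$-span of $\rho(\Gamma)$ is a quotient of a twisted group algebra of the finite group $\Gamma/F^\times$, so it is semisimple.
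\end{defn}

\begin{defn}
Let $\Gamma$ be an $F$-extension and put $k = [\Gamma:F^\times]$. The map $\gamma \mapsto \gamma^k$ is the transfer $\Gamma \to F^\times$, so it is a homomorphism. Since $\overline{F}^\times/\mu_\infty$ is uniquely divisible, we obtain a homomorphism
\[
\lambda: \Gamma \to \overline{F}^\times/\mu_\infty, \qquad \lambda(\gamma) := (\gamma^k)^{1/k}.
\]
Every eigenvalue of $\gamma$ in every representation lies in the class $\lambda(\gamma)$. The kernel $\Gamma_0$ of $\lambda$ consists of the elements of finite order; it is finite because $\Gamma_0 \cap F^\times = \mu(F)$. Put
\[
C(\Gamma) := \Gamma/F^\times \Gamma_0.
\]
This is a finite abelian group, which $\lambda$ embeds into $\overline{F}^\times/F^\times \mu_\infty$. Let $m(\Gamma)$ be the order of the class of $\Gamma_0$ in $H^2(\Gamma_0/\mu(F), \mu(F))$; it divides $\#\mu(F)$.
\end{defn}

\begin{example}
Let $p,q$ be distinct primes, and let $\Gamma$ be generated by $\QQ^\times$ and the standard generators of the quaternion algebra $(p,q)$ over $\QQ$. Then $\Gamma$ has a representation of degree 2, and $C(\Gamma)$ is the group of order 4 generated by $\sqrt{p}$ and $\sqrt{q}$.
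\end{example}

\begin{lemma} \label{L:det}
Suppose that $\Gamma$ acts linearly on an $F$-vector space of dimension $r \geq 1$, with $F^\times$ acting by scalars. Then $r$ kills $C(\Gamma)$, and $m(\Gamma)$ divides $r$.
\end{lemma}
\begin{proof}
The class $\lambda(\gamma)^r$ contains $\det(\gamma) \in F^\times$, which gives the first claim. The homomorphism $\det: \Gamma_0 \to \mu(F)$ extends the $r$-th power map on $\mu(F)$. Hence the pushout of $\Gamma_0$ along that map is a split extension, which gives the second.
\end{proof}

\begin{remark} \label{R:sylow}
Let $\Gamma' \subseteq \Gamma$ be the inverse image of a $p$-Sylow subgroup of $\Gamma/F^\times$. Then $\Gamma'_0 = \Gamma' \cap \Gamma_0$. As $\Gamma_0/\mu(F)$ is normal in $\Gamma/F^\times$, the group $\Gamma'_0/\mu(F)$ is a $p$-Sylow subgroup of it, and $C(\Gamma')$ is the $p$-Sylow subgroup of $C(\Gamma)$. Restriction to a $p$-Sylow subgroup is injective on $p$-primary cohomology, so $m(\Gamma')$ is the $p$-part of $m(\Gamma)$.
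\end{remark}

\section{Radicals and traces}

We now bound the order of $C(\Gamma)$, rather than its exponent. For a prime $p$, let $P_p$ be the group of $\alpha \in F(\mu_{p^\infty})^\times$ such that $\alpha^{p^k} \in F^\times$ for some $k$. Call $p$ \emph{special} if $p=2$ and $\sqrt{-1} \notin F$. The following lemma is classical Kummer theory.

\begin{lemma} \label{L:kummer}
The group $P_p/F^\times \mu_{p^\infty}$ is trivial if $p$ is not special, and has order at most $2$ if $p$ is special.
\end{lemma}
\begin{proof}
If $p$ is not special, then $\Gal(F(\mu_{p^\infty})/F)$ is an infinite procyclic subgroup of $\ZZ_p^\times$. A topological generator $\sigma$ acts on $\mu_{p^\infty}$ by an exponent different from 1, so $\zeta \mapsto \sigma(\zeta)/\zeta$ is surjective on $\mu_{p^\infty}$. For $\alpha \in P_p$, we may therefore write $\sigma(\alpha)/\alpha = \sigma(\zeta)/\zeta$, and then $\alpha/\zeta \in F^\times$.

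If $p$ is special, apply this to $F' = F(\sqrt{-1})$ to see that every class is represented by some $\alpha \in P_2 \cap F'$. Let a bar denote the conjugation of $F'/F$. The map $\alpha \mapsto \overline{\alpha}/\alpha$ embeds $(P_2 \cap F')/F^\times$ into the cyclic group $\mu_{2^\infty} \cap F'$. Moreover, $\alpha^2 = (\alpha \overline{\alpha})(\alpha/\overline{\alpha})$ lies in $F^\times \mu_{2^\infty}$. Thus our group is cyclic and killed by 2.
\end{proof}

\begin{remark} \label{R:trace}
Let $\rho: \Gamma \to \calA^\times$ be a representation, and let $\Trd$ be the reduced trace on $\calA$. If $\gamma^k \in F^\times$ and $\alpha$ is an eigenvalue of $\rho(\gamma)$, then $\Trd \rho(\gamma)$ equals $\alpha$ times a sum of $k$-th roots of unity. Consequently, either $\Trd \rho(\gamma) = 0$ or $\alpha \in F(\mu_k)$.
\end{remark}

\begin{theorem} \label{T:order}
Let $\Gamma$ be an $F$-extension with a representation of degree $N$. Then $\#C(\Gamma)$ divides $N^2$. The product $m(\Gamma) \cdot \#C(\Gamma)$ divides $2N^2$, and it divides $N^2$ if $\sqrt{-1} \in F$.
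\end{theorem}
\begin{proof}
By Remark~\ref{R:sylow}, we may assume that $\Gamma/F^\times$ is a $p$-group. Put $t = \#C(\Gamma)$ if $p$ is special, and $t = m(\Gamma) \cdot \#C(\Gamma)$ otherwise. This is a power of $p$. Since $m(\Gamma)$ divides 2 when $p$ is special, it is enough to show that $t$ divides $N^2$.

Let $\rho: \Gamma \to \calA^\times$ be the representation and let $R$ be the span of $\rho(\Gamma)$. Each primitive central idempotent $\epsilon_i$ of $R$ gives a representation of $\Gamma$ in $\epsilon_i \calA \epsilon_i$, of degree $N_i = \Trd(\epsilon_i)$, and $\sum_i N_i = N$. If the prime power $t$ divides each $N_i^2$, then it divides $N^2$. We may thus assume that $R$ is simple. In this case $\dim_F R$ divides $N^2$, by the double centralizer theorem. Also, the form $(x,y) \mapsto \Trd(xy)$ is nondegenerate on $R$, because its radical is an ideal not containing 1.

Let $\Gamma^\flat$ be the inverse image under $\lambda$ of $P_p \mu_\infty/\mu_\infty$. It is a normal subgroup of $\Gamma$ containing $F^\times \Gamma_0$. By Remark~\ref{R:trace}, the function $\Trd \circ \rho$ vanishes outside $\Gamma^\flat$. For each coset $x \in \Gamma/\Gamma^\flat$, let $R_x$ be the span of $\rho(x)$. Then $R_x$ is orthogonal to $R_y$ unless $xy = 1$.

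We claim that $R$ is the direct sum of the $R_x$. Suppose that $\sum_x v_x = 0$ with $v_x \in R_x$. Then $v_x$ is orthogonal to $R_y$ for $y \neq x^{-1}$. It is also orthogonal to $R_{x^{-1}}$, because all of the other summands are. Hence $v_x = 0$, proving the claim. Each $R_x$ is a translate of $R_1$ by a unit, so for $r = \dim_F R_1$ we obtain
\begin{equation} \label{eq:graded}
\dim_F R = [\Gamma:\Gamma^\flat] \, r.
\end{equation}

Now apply Lemma~\ref{L:det} to the action of $\Gamma^\flat$ on $R_1$ by left multiplication. It shows that $r$ kills $C(\Gamma^\flat)$, and that $m(\Gamma) = m(\Gamma^\flat)$ divides $r$. If $p$ is not special, then $C(\Gamma^\flat)$ is trivial by Lemma~\ref{L:kummer}, so $t = [\Gamma:\Gamma^\flat] \, m(\Gamma)$. If $p$ is special, then $C(\Gamma^\flat)$ has order at most 2, so its order divides $r$; here $t = [\Gamma:\Gamma^\flat] \, \#C(\Gamma^\flat)$. In both cases, \eqref{eq:graded} shows that $t$ divides $\dim_F R$, and hence $N^2$.
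\end{proof}

\section{Splitting fields}
\label{sec:splitting}

We next convert Theorem~\ref{T:order} into a statement in Galois cohomology. Write $G_K$ for the absolute Galois group of a number field $K$, and let it act trivially on $\ZZ/w\ZZ$.

\begin{remark} \label{R:duality}
We use two standard facts \cite[Chapters~VII--IX]{nsw}.
\begin{itemize}
\item For a finite place $v$, local duality identifies $H^2(K_v, \ZZ/w\ZZ)$ with the character group of $\mu_w(K_v)$. Restriction to a finite extension is dual to the norm.
\item If $8 \nmid w$ or $\sqrt{-1} \in K$, then a class in $H^2(G_K, \ZZ/w\ZZ)$ which vanishes at every place is zero. By Poitou--Tate duality, this is the Grunwald--Wang theorem for $w$-th powers.
\end{itemize}
\end{remark}

\begin{lemma} \label{L:local}
If $\beta \in H^2(G_K, \ZZ/w\ZZ)$ is killed by $m$, then there is an extension of $K$ of degree dividing $m$ over which $\beta$ vanishes at every place.
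\end{lemma}
\begin{proof}
We treat one primary component of $\beta$ at a time, and lower the orders of its localizations by one prime factor at each step. We may thus assume that $w$ is a power of a prime $\ell$ and that $\ell$ kills every localization $\beta_v$; we seek an extension of degree dividing $\ell$. The set $S$ of places with $\beta_v \neq 0$ is finite, and we may assume it is nonempty.

For finite $v \in S$, choose an extension $L_v/K_v$ of degree $\ell$ not contained in $K_v(\mu_{\ell^\infty})$. If $v \nmid \ell$, any totally ramified one will do. If $v \mid \ell$, there is a cyclic one by local class field theory: the group $K_v^\times/K_v^{\times \ell}$ has rank at least 2 (at least 3 if $\ell = 2$), whereas a closed subgroup of $\ZZ_\ell^\times$ needs at most one generator (two if $\ell=2$). Now $\mu_w(L_v) = \mu_w(K_v)$, and the norm acts on this group as the $\ell$-th power. By Remark~\ref{R:duality}, $\beta_v$ vanishes over $L_v$. For real $v \in S$, we have $\ell = 2$ and we take $L_v = \CC$. Weak approximation and Krasner's lemma provide an extension $L/K$ of degree $\ell$ with these completions.
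\end{proof}

\begin{defn} \label{D:split}
Let $\Omega/K$ be a finite Galois extension, and let $\Gamma$ be an $F$-extension with $\Gamma/F^\times = \Gal(\Omega/K)$. We say that $\Gamma$ \emph{splits over} a finite extension $L$ of $K$ if the map $G_L \to \Gal(\Omega/K)$ lifts to a continuous homomorphism $G_L \to \Gamma$, where $\Gamma$ is discrete.

Let $K_C \subseteq \Omega$ be the abelian extension of $K$ with group $C(\Gamma)$. Then $\Gal(\Omega/K_C) = \Gamma_0/\mu(F)$. Let $\beta(\Gamma) \in H^2(G_{K_C}, \mu(F))$ be the obstruction to lifting $G_{K_C} \to \Gamma_0/\mu(F)$ to $\Gamma_0$. It is killed by $m(\Gamma)$, and $\Gamma$ splits over any extension of $K_C$ over which it vanishes.
\end{defn}

\begin{cor} \label{C:split}
In Definition~\ref{D:split}, if $\Gamma$ has a representation of degree $N$, then it splits over an extension of $K$ of degree dividing $2N^2$.
\end{cor}
\begin{proof}
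By Lemma~\ref{L:local}, $\beta(\Gamma)$ vanishes at every place of some extension $L$ of $K_C$ such that $[L:K]$ divides $m(\Gamma) \cdot \#C(\Gamma)$. If $\sqrt{-1} \notin F$, then $8 \nmid \#\mu(F)$, so $\Gamma$ splits over $L$ by Remark~\ref{R:duality}; and $[L:K]$ divides $2N^2$ by Theorem~\ref{T:order}. If $\sqrt{-1} \in F$, then $[L:K]$ divides $N^2$, and $\Gamma$ splits over $L(\sqrt{-1})$.
\end{proof}

\section{Abelian varieties and descent}

From now on we work with abelian varieties up to isogeny, so $\Hom$ and $\End$ denote $\QQ$-vector spaces. We need Ribet's descent criterion \cite[Theorem~8.2]{ribet1}, and we recall the construction in order to keep track of endomorphisms.

\begin{lemma} \label{L:ribet}
Let $\Omega/L$ be a finite Galois extension and $X$ an abelian variety over $\Omega$. Suppose we are given isomorphisms $u_\sigma: {}^\sigma X \to X$ for $\sigma \in \Gal(\Omega/L)$ with $u_\sigma \circ {}^\sigma u_\tau = u_{\sigma\tau}$. Then $X \cong X'_\Omega$ for some $X'$ over $L$. This can be arranged so that every $\phi \in \End(X)$ satisfying $u_\sigma \circ {}^\sigma \phi = \phi \circ u_\sigma$ for all $\sigma$ comes from $\End(X')$.
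\end{lemma}
\begin{proof}
The Weil restriction $\Res^\Omega_L X$ becomes $\prod_\sigma {}^\sigma X$ over $\Omega$. The endomorphism with components $[\Omega:L]^{-1} u_\sigma^{-1} u_\tau: {}^\tau X \to {}^\sigma X$ is a Galois-invariant idempotent; let $X'$ be its image. The map $(u_\sigma^{-1})_\sigma$ identifies $X$ with $X'_\Omega$. Under this map, $\phi$ is induced by the Galois-invariant endomorphism $({}^\sigma \phi)_\sigma$.
\end{proof}

\begin{defn} \label{D:pairs}
Let $B$ be a simple abelian variety over $\overline{K}$. Put $D = \End(B)$, let $F$ be its center, and write $\dim_F D = d^2$. Choose a finite Galois extension $\Omega/K$ and a model of $B$ over $\Omega$ such that all homomorphisms between conjugates of $B$ are defined over $\Omega$. Let $\calG$ be the group of pairs $(\sigma, u)$, where $\sigma \in \Gal(\Omega/K)$ and $u: {}^\sigma B \to B$ is an isomorphism, with product
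\[
(\sigma, u)(\tau, v) = (\sigma \tau, u \circ {}^\sigma v).
\]
Enlarging $\Omega$ replaces $\calG$ with its pullback. The group $\calG$ has the following properties.
\begin{itemize}
\item
It is an extension of $\Gal(\Omega/K_1)$ by $D^\times$, for a field $K_1$ whose degree $s$ over $K$ is the number of isogeny classes of conjugates of $B$.
\item
It acts on $D$ by $\phi \mapsto u \circ {}^\sigma \phi \circ u^{-1}$. The action on $F$ factors through a map $\Gal(\Omega/K_1) \to \Aut(F)$. Its kernel is $\Gal(\Omega/K_2)$ for a field $K_2$, and $[K_2:K_1]$ divides $[F:\QQ]$.
\item
By the Skolem--Noether theorem, the subgroup $\Gamma \subseteq \calG$ acting trivially on $D$ is an $F$-extension with $\Gamma/F^\times = \Gal(\Omega/K_2)$. If $\Gamma$ splits over $L \supseteq K_2$, then $B$ descends completely to $L$ by Lemma~\ref{L:ribet}.
\end{itemize}
\end{defn}

The upper bound in Theorem~\ref{T:main} comes from the following more precise statement.

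\begin{theorem} \label{T:descent}
Let $A$ be an abelian variety of dimension $g$ over $K$, and let $B$ be a simple factor of $A_{\overline{K}}$ of multiplicity $n$. With notation as in Definition~\ref{D:pairs}, $B$ descends completely to an extension $L/K$ of degree dividing $2 s n^2 \dim_\QQ D$. If $B$ is an elliptic curve, we may take $L$ to be the abelian extension of $K_2$ with group $C(\Gamma)$, which has order dividing $n^2$ and exponent dividing $n$. In all cases, $[L:K] \leq 2g^2$.
\end{theorem}
\begin{proof}
Enlarge $\Omega$ so that all homomorphisms $A \to B$ are defined over it. Then $V = \Hom(A_\Omega, B)$ is a left $D$-module of rank $n$, on which $\calG$ acts by
\begin{equation} \label{eq:action}
(\sigma, u) \cdot f = u \circ {}^\sigma f.
\end{equation}
The subgroup $\Gamma$ acts $D$-linearly, with $F^\times$ acting by scalars. This is a representation $\Gamma \to \End_D(V)^\times$ of degree $nd$. By Corollary~\ref{C:split}, $\Gamma$ splits over an extension of $K_2$ of degree dividing $2n^2d^2$. Since $[K_2:K]$ divides $s[F:\QQ]$, the first assertion follows.

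Suppose that $B$ is an elliptic curve, so that $D = F$, and let $L$ be the extension of $K_2$ with group $C(\Gamma)$. The order and exponent of $C(\Gamma)$ are bounded by Theorem~\ref{T:order} and Lemma~\ref{L:det}. It remains to see that $\beta(\Gamma) = 0$, for which we follow \cite[\S 4]{ribet2} and \cite[\S 2]{fg1}. Embed $F$ into $\overline{K}$ by its action on a nonzero invariant differential $\omega$. The action of $\calG$ on $F$ is then the Galois action, so $F \subseteq K_2$. For $\sigma \in \Gal(\Omega/L)$, choose $(\sigma, u_\sigma) \in \Gamma_0$. Then $\beta(\Gamma)$ is represented by the cocycle $z$ with values in $\mu(F)$ defined by $u_\sigma \circ {}^\sigma u_\tau = z(\sigma,\tau) u_{\sigma\tau}$. Writing $u_\sigma^* \omega = a_\sigma \, {}^\sigma \omega$, we find that
\[
z(\sigma,\tau) = a_\sigma \, \sigma(a_\tau) \, a_{\sigma\tau}^{-1}.
\]
So $\beta(\Gamma)$ maps to zero in $\Br(L)$. The map $H^2(G_L, \mu(F)) \to \Br(L)$ is injective by Hilbert's Theorem 90, whence $\beta(\Gamma) = 0$.

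Finally, put $b = \dim B$. Each conjugate of $B$ has multiplicity $n$ in $A_{\overline{K}}$, so $snb \leq g$. Also $\dim_\QQ D \leq 2b$, because $D$ acts on the rational homology of $B$. If $b = 1$, then $[L:K] \leq 2sn^2 \leq 2g^2$. If $b \geq 2$, then $[L:K] \leq 4sn^2 b \leq 2sn^2b^2 \leq 2g^2$.
\end{proof}

\begin{cor} \label{C:class number}
Suppose that an elliptic curve with CM by $M$ has multiplicity $n \geq 1$ in $A_{\overline{K}}$, and let $H$ be the Hilbert class field of $M$. Then $\Gal(HK/MK)$ has order dividing $n^2$ and exponent dividing $n$. In particular, the class number of $M$ divides $n^2 [K:\QQ]$.
\end{cor}
\begin{proof}
All elliptic curves with CM by $M$ are geometrically isogenous, so $K_1 = K$ and $K_2 = MK$. The field $L$ of Theorem~\ref{T:descent} contains $M$ and the $j$-invariant of such a curve, so it contains $H$. For the last assertion, $[H:M]$ divides $[HK:MK][MK:M]$.
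\end{proof}

For our constructions, we also need to go from representations back to abelian varieties.

\begin{lemma} \label{L:twist}
In Definition~\ref{D:pairs}, take $B$ to be an elliptic curve $E$ with CM by $M$. Suppose that $\calG$ acts additively on an $M$-vector space $V$ of dimension $g$, with $M^\times$ acting by scalars. Then some abelian variety over $K$ is geometrically isogenous to $E^g$.
\end{lemma}
\begin{proof}
Put $X = \Hom_M(V, E) \cong E^g$. Then ${}^\sigma X = \Hom_M(V, {}^\sigma E)$, where $\phi \in M$ acts on ${}^\sigma E$ by ${}^\sigma \phi$. For $\gamma = (\sigma,u) \in \calG$, both $u$ and the action of $\gamma$ on $V$ are $\sigma$-semilinear. Hence $f \mapsto u \circ f \circ \gamma^{-1}$ defines an isomorphism ${}^\sigma X \to X$, which depends only on $\sigma$. These isomorphisms satisfy the hypothesis of Lemma~\ref{L:ribet}.
\end{proof}

\section{Powers of CM elliptic curves}

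Part (a) of Theorem~\ref{T:CM} is contained in Corollary~\ref{C:class number}. For the other parts, we look more closely at fields of odd class number.

\begin{defn} \label{D:gross}
Throughout this section, until the proof of Theorem~\ref{T:CM}, assume that $h$ is odd and $h>1$. By genus theory, $M = \QQ(\sqrt{-q})$ for a prime $q \equiv 3 \pmod 4$ with $q>3$. Thus $\mu(M) = \{\pm 1\}$. Dirichlet's class number formula gives $h < q$, so every prime dividing $h$ is unramified in $M$. In particular, $[M(\mu_\nu):M] = \varphi(\nu)$ for $\nu \mid h$.

Let $\frako$ be the ring of integers of $M$. By Gross \cite[\S\S 11--12]{gross}, there is an elliptic curve $E$ over the real field $\QQ(j(\CC/\frako))$, with CM by $\frako$, which is isogenous over $H$ to all of its conjugates. Form $\calG$ and $\Gamma$ for this curve, with $K = \QQ$ and any admissible $\Omega \supseteq H$.

The field with group $C(\Gamma)$ over $M$ contains $H$, because $E$ descends to it by Theorem~\ref{T:descent} (applied to a Weil restriction of $E$). It is contained in $H$, because $(\sigma, \id)$ has finite order for $\sigma \in \Gal(\Omega/H)$. Hence $C(\Gamma) \cong \Cl(M)$.
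\end{defn}

\begin{lemma} \label{L:necessary}
If $M$ occurs in dimension $g$, then $g \in \Sigma(M)$.
\end{lemma}
\begin{proof}
By \eqref{eq:action}, $\Gamma$ has an $M$-linear representation of dimension $g$, for $\Omega$ large. It suffices to show that the dimension of each irreducible summand $V$ is a multiple of some $d(J)$. Put $C = C(\Gamma)$ and $\Gamma_1 = M^\times \Gamma_0$.

We first check that the character of $V$ vanishes outside $\Gamma_1$. A theorem of Schinzel \cite{schinzel} states that if $x^k - a$ has abelian splitting field over a number field containing exactly $w$ roots of unity, then $a^w$ is a $k$-th power in that field. Suppose that $\gamma$ has nonzero trace, and write $\gamma^k = a \in M^\times$. By Remark~\ref{R:trace}, $x^k - a$ splits over $M(\mu_k)$, so $a^2$ is a $k$-th power in $M$. The image of $\gamma$ in $C$ is then killed by 2, and so is trivial. It follows that $\overline{V} = V \otimes_M \overline{M}$ is isomorphic to its twist by any character of $C$.

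Call an orbit of the character group of $C$ on the irreducible constituents of $\overline{V}$ a \emph{block}. We apply Clifford theory for the normal subgroup $\Gamma_1$ (see \cite[Chapters~6 and~11]{isaacs}). As $C$ is abelian, a block consists of all irreducible representations lying over one irreducible representation $U$ of $\Gamma_1$. Let $C' \subseteq C$ be the stabilizer of $U$. The obstruction to extending $U$ is a class in $H^2(C', \overline{M}^\times)$, or equivalently an alternating pairing $e$ on $C'$. Conjugation acts trivially on $C$, so $(C',e)$ depends only on the block. The quotient of $C'$ by the radical of $e$ has the form $J \times J$, and the values of $e$ generate $\mu_\nu$ for $\nu = \exp J$. The block has $\#C'/(\#J)^2$ members, each of dimension $[C:C'] \cdot \#J \cdot \dim U$. Its total dimension is therefore $(h/\#J) \dim U$.

Since $V$ is irreducible, $G_M$ permutes the constituents of $\overline{V}$ transitively. Hence they have equal multiplicities, and the blocks are permuted transitively. An element $\sigma \in G_M$ replaces $e$ with $\sigma \circ e$, so the stabilizer of a block fixes $\mu_\nu$. The number of blocks is thus divisible by $[M(\mu_\nu):M] = \varphi(\nu)$, and $d(J)$ divides $\dim_M V$. Lastly, $J \times J$ is a subquotient of the finite abelian group $\Cl(M)$, so it is isomorphic to a subgroup.
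\end{proof}

\begin{lemma} \label{L:sufficient}
If $J \times J$ is isomorphic to a direct factor of $\Cl(M)$, then $M$ occurs in dimension $d(J)$.
\end{lemma}
\begin{proof}
Put $\nu = \exp J$ and identify $\Cl(M)$ with $\Gal(H/M)$. Then $\Gal(H/\QQ) = \Cl(M) \rtimes \langle c \rangle$, where complex conjugation $c$ acts by inversion. Choose a basis $x_1,\dots,x_r$ of $\Cl(M)$, with $x_j$ of prime power order $n_j$, such that $n_{2i-1} = n_{2i}$ for $i \leq t$ and $J \cong \prod_{i \leq t} \ZZ/n_{2i}\ZZ$. Let $e$ be the alternating pairing on $\Cl(M)$ for which $e(x_{2i-1}, x_{2i})$ is a primitive $n_{2i}$-th root of unity for $i \leq t$, and all other pairs of basis elements are orthogonal.

We first describe $\calG$ for $\Omega = H$. The commutator pairing of $\Gamma$ takes values in the roots of unity of odd order in $M$, so $\Gamma$ is abelian. The involution $\tilde{c} = (c,\id)$ acts on $\Gamma$. If $\gamma \in \Gamma$ lifts the square root of $x_j$, then $y_j = \gamma \tilde{c} \gamma^{-1} \tilde{c}$ lifts $x_j$ and is inverted by $\tilde{c}$. Put $a_j = y_j^{n_j} \in M^\times$.

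All valuations of $a_j$ are divisible by $n_j$. To see this, write $y_j = (\sigma|_H, u)$ with $\sigma \in G_M$. For each prime $\ell$, the map $P \mapsto u(\sigma P)$ acts on the rational Tate module of $E$ by an element of $(M \otimes \QQ_\ell)^\times$. Its $n_j$-th power is $a_j$ times the action of $\sigma^{n_j} \in G_H$, and the latter is a unit of $\frako \otimes \ZZ_\ell$.

Next we twist by a Heisenberg group. Give $\Cl(M) \times \mu_\nu$ the product
\[
(x,\zeta)(x',\zeta') = (xx', \zeta\zeta' e(x,x')^{1/2}),
\]
which makes sense as $\nu$ is odd. Let $c$ act by $(x,\zeta) \mapsto (x^{-1},\zeta)$, and let $\Theta$ be the semidirect product. This is a central extension of $\Gal(H/\QQ)$ by $\mu_\nu$. The obstruction to lifting $G_\QQ \to \Gal(H/\QQ)$ to $\Theta$ lies in $H^2(G_\QQ, \ZZ/\nu\ZZ)$. It vanishes at every place of $M$, because $H/M$ is unramified. So it vanishes over $M$ by Remark~\ref{R:duality}, and over $\QQ$ because $\nu$ is odd. After enlarging $\Omega$, a lift gives a homomorphism to $\calG \times_{\Gal(H/\QQ)} \Theta$ from the corresponding pullback of $\calG$. By Lemma~\ref{L:twist}, it is now enough to make this fibre product act on an $M$-vector space of dimension $d(J)$.

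The fibre product is generated by $M^\times \times \mu_\nu$, the elements $Y_j = (y_j, (x_j,1))$, and the involution $(\tilde{c},c)$. Put $Z = M(\mu_\nu)$. The $Y_j$ generate a $Z$-algebra $R$ of dimension $h$ with relations
\[
Y_j^{n_j} = a_j, \qquad Y_j Y_k = e(x_j,x_k) Y_k Y_j.
\]
The involution acts on $R$, inverting each $Y_j$, conjugating $M$, and fixing $\mu_\nu$. The algebra $R$ is the tensor product over $Z$ of the symbol algebras $(a_{2i-1}, a_{2i})$ of degree $n_{2i}$, for $i \leq t$, and the \'etale algebra $Z' = Z[Y_j: j>2t]$.

We claim that each symbol algebra splits; it is enough to check this locally. Let $p$ be the prime dividing $n_{2i}$. The infinite places of $Z$ are complex. At a finite place not above $p$, the symbol is tame, and both entries are units times $n_{2i}$-th powers, so it is trivial. At a place $v$ above a prime $\frakp \mid p$ of $M$, both entries lie in $M_\frakp$. Their Hilbert symbol is therefore a $p$-power root of unity fixed by $\Gal(Z_v/M_\frakp)$. As $p$ is odd and unramified in $M$, it equals 1. This proves the claim.

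Thus $R$ is a matrix algebra of degree $\#J$ over $Z'$. The fixed ring $R^+$ of the involution satisfies $R = M \otimes_\QQ R^+$. It is an Azumaya algebra of odd degree $\#J$ over its center, split by a quadratic extension, so it is split. Its center has dimension $\varphi(\nu) h/(\#J)^2$ over $\QQ$. Hence $R^+$ has a module $V^+$ of dimension $d(J)$ over $\QQ$. The fibre product acts on $M \otimes_\QQ V^+$, with the involution acting through the first factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CM}]
Only (b) and (c) remain. Both are clear if $h=1$, so assume $h>1$. If $M$ occurs in an odd dimension $g$, then $\exp \Cl(M)$ divides $g$ by Corollary~\ref{C:class number}. Hence $h$ is odd, and $g \in \Sigma(M)$ by Lemma~\ref{L:necessary}. The integer $d(J)$ is even unless $J$ is trivial, in which case it equals $h$. It follows that $h \leq g$. If $g$ is a prime power, then $h$ is a power of the same prime, so $h \mid g$. The converse was noted in the introduction, and this proves (b).

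In (c), we have just shown necessity. Conversely, if $\Cl(M)$ has odd squarefree exponent, then each of its subgroups is a direct factor. By Lemma~\ref{L:sufficient}, $M$ occurs in every dimension $d(J)$. By taking products, it occurs in every dimension in $\Sigma(M)$.
\end{proof}

\section{Lower bounds}

It remains to prove the second assertion of Theorem~\ref{T:main}. Fix $g = 2^k$ with $k \geq 1$.

\begin{defn} \label{D:primes}
Put $(p_0,p_1,p_2) = (13,5,37)$. Each of these primes is a quadratic nonresidue modulo the other two, and only $p_1$ is a nonresidue modulo 3. For $3 \leq i \leq 2k$, choose a prime $p_i \equiv 1 \pmod{12 p_0 \cdots p_{i-1}}$. Put
\[
\Delta = -3 p_0 \cdots p_{2k}, \qquad M = \QQ(\sqrt{\Delta}).
\]
Then $\Delta$ is the discriminant of $M$. Let $\frako$ be the ring of integers, $H$ the Hilbert class field, and $\frakp_i$ the prime above $p_i$. By genus theory, the classes of $\frakp_0,\dots,\frakp_{2k}$ are independent elements of order 2 in $\Cl(M)$.

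Quadratic reciprocity gives the following ramification sets for quaternion algebras over $\QQ$:
\begin{equation} \label{eq:ramification}
\begin{aligned}
(\Delta, p_0)&: \{p_1,p_2\}, &\qquad (\Delta,p_1)&: \{3,p_0,p_1,p_2\}, \\
(\Delta, p_2)&: \{p_0,p_1\}, & (p_1,p_2)&: \{p_1,p_2\}.
\end{aligned}
\end{equation}
The algebras $(\Delta,p_i)$ for $i \geq 3$ and $(p_{2j-1},p_{2j})$ for $j \geq 2$ are split.

Identify $\Cl(M)$ with the set of $j$-invariants of elliptic curves with CM by $\frako$, via $\fraka \mapsto j(\CC/\fraka)$. The group $\Gal(H/M)$ acts simply transitively on this set by translations, and complex conjugation $c$ acts by inversion. Let $\tau_i \in \Gal(H/M)$ be translation by $[\frakp_i]$, and put
\[
W := \langle c\tau_0, \tau_1, \dots, \tau_{2k} \rangle \subseteq \Gal(H/\QQ).
\]
This is an elementary abelian group of order $2^{2k+1} = 2g^2$.
\end{defn}

\begin{lemma} \label{L:free}
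The group $W$ acts freely on $\Cl(M)$.
\end{lemma}
\begin{proof}
Nontrivial translations have no fixed points. Any other nontrivial element has the form $c \tau_0 \prod_{i \in I} \tau_i$ with $I \subseteq \{1,\dots,2k\}$. If it has a fixed point, then the class of $\frakp_0 \prod_{i \in I} \frakp_i$ is a square. The integer $p_0 \prod_{i \in I} p_i$ is then a norm from $M$, so $(\Delta,p_0) = \sum_{i \in I} (\Delta,p_i)$ in $\Br(\QQ)$. By \eqref{eq:ramification}, the invariant at 3 shows that $1 \notin I$, and the invariant at $p_0$ then shows that $2 \notin I$. The right side is therefore zero, while the left side is not.
\end{proof}

\begin{theorem}
Let $E$ be an elliptic curve with CM by the field $M$ of Definition~\ref{D:primes}. There are a number field $K$ and an abelian variety over $K$ geometrically isogenous to $E^g$, such that $2g^2$ divides $[L:K]$ for every finite extension $L$ of $K$ to which $E$ descends.
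\end{theorem}
\begin{proof}
We may assume that $E \cong \CC/\frako$. By \eqref{eq:ramification}, the algebra
\[
(\Delta,p_0) \otimes (p_1,p_2) \otimes \cdots \otimes (p_{2k-1},p_{2k})
\]
is split, so it acts on $V = \QQ^{2g}$. Its standard generators make $V$ into an $M$-vector space of dimension $g$ and provide operators $\gamma_0,\dots,\gamma_{2k}$ with $\gamma_i^2 = p_i$. These commute up to sign; $\gamma_0$ is antilinear and the others are linear.

Let $K_0$ be the fixed field of $W$. For $\sigma \in G_{K_0}$, write $\sigma|_H = (c\tau_0)^{\epsilon_0} \prod_{i \geq 1} \tau_i^{\epsilon_i}$ with $\epsilon_i \in \{0,1\}$, and put
\[
d_\sigma = \prod_i p_i^{\epsilon_i}, \qquad \gamma_\sigma = \gamma_0^{\epsilon_0} \cdots \gamma_{2k}^{\epsilon_{2k}}.
\]
Then $\gamma_\sigma$ is $\sigma$-semilinear. Since ${}^\sigma E \cong \CC/\prod_i \frakp_i^{\epsilon_i}$, there is an isogeny $u_\sigma: {}^\sigma E \to E$ of degree $d_\sigma$; choose these to be locally constant in $\sigma$.

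The kernel of an isogeny between curves with CM by $\frako$ is the torsion subgroup of an ideal whose norm is the degree. If the degree involves only ramified primes, there is only one such ideal, so the isogeny is determined up to sign. Hence
\[
u_\sigma \circ {}^\sigma u_\tau = \pm \gcd(d_\sigma,d_\tau) \, u_{\sigma\tau}, \qquad
\gamma_\sigma \gamma_\tau = \pm \gcd(d_\sigma,d_\tau) \, \gamma_{\sigma\tau}.
\]
The ratio of these two cocycles defines a class in $H^2(G_{K_0}, \{\pm 1\}) = \Br(K_0)[2]$. Such a class is split by infinitely many quadratic extensions of $K_0$; let $K$ be one which is not contained in $H$. Then $G_K$ still surjects onto $W$. After changing the signs of the $u_\sigma$ for $\sigma \in G_K$, the two cocycles agree on $G_K$. For $\Omega$ large, we can thus let $(\sigma, u_\sigma) \in \calG$ act on $V$ by $\gamma_\sigma$, and $M^\times$ by scalars. Lemma~\ref{L:twist} produces an abelian variety over $K$ geometrically isogenous to $E^g$.

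Suppose now that $E$ descends to $L$. Every elliptic curve over $L$ with geometric CM by $M$ is isogenous over $L$ to one with geometric CM by $\frako$ (see \cite{vogt}). So $L$ contains the $j$-invariant of a curve with CM by $\frako$. By Lemma~\ref{L:free}, this $j$-invariant has degree $\#W = 2g^2$ over $K$.
\end{proof}

\end{document}
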